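\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Recovering the Focus-Point Region in Minimal Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimal supergravity requires $B_0=A_0-m_0$, which turns $\tan\beta$ into a prediction. Scans of this model found no focus-point region. We prove that for every $-1\le A_0/m_0\le0$ and $8\le\tan\beta\le20$ it has an electroweak vacuum with a higgsino as the lightest superpartner. The proof uses one-loop running with the top, bottom and tau Yukawa couplings, and tolerates arbitrary further corrections of a stated size. For a thermal higgsino, leading-order estimates of the Higgs mass and of dark matter scattering select $A_0/m_0\lesssim-0.5$, $9\lesssim\tan\beta\lesssim12$ and a gravitino mass near 15 TeV.
\end{abstract}

The origin of supersymmetry breaking can be tested through the relations it imposes on the soft terms. The constrained MSSM (CMSSM) takes universal $m_0$, $m_{1/2}$ and $A_0$ at the GUT scale, and adjusts the bilinear term $B_0$ to obtain any desired $\tan\beta$. Minimal supergravity (mSUGRA) has no such freedom, because it predicts \cite{sugra}
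\begin{equation}
m_0=m_{3/2},\qquad A_0=\hat A\,m_0,\qquad B_0=(\hat A-1)\,m_0 .
\label{bc}
\end{equation}

References~\cite{spanos,eoss} imposed (\ref{bc}) together with the collider and relic density constraints. They obtained a narrow range of $\tan\beta$ for each $\hat A$, for example $4.4$--$4.6$ at $\hat A=\sqrt3-3$. They also reported that the focus-point region \cite{fp}, where $|\mu|\ll m_0$, is absent. Reference~\cite{vcmssm} found a unique $\tan\beta$ at each point studied. After the Higgs discovery, studies of mSUGRA with neutralino dark matter concentrated on the stau coannihilation strip, which ends at $m_{1/2}\simeq1.25$ TeV for $\hat A=2$, or lowered the input scale \cite{later}. Meanwhile most of the surviving CMSSM parameter space has come to lie on the focus-point strip, with a higgsino near 1.1 TeV \cite{survives}. Here we ask whether (\ref{bc}) really forbids that region, and find that it does not.

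The closest earlier work is by Ibe, Izawa and Yanagida \cite{iiy}, who studied the Giudice--Masiero relation for $B_0$ with light gauginos. They observed that $|B|\sim m_0^2/(\mu\tan\beta)$ permits $|B_0|=m_0$ at small $\mu$, and displayed such solutions numerically for $A_0=0$. At $A_0=0$ their boundary condition coincides with (\ref{bc}) after a change of sign convention. We use their mechanism. We add an existence proof for a range of $A_0$, with the higgsino lighter than the gauginos, and a comparison with present data. That comparison disfavours $A_0=0$ and favours negative values.

\medskip

We follow the sign conventions of Ref.~\cite{eoss}: $B\mu<0$, and $m_{1/2}>0$ drives $A_t$ towards positive values. Write $T=\tan\beta$ and, at a scale $Q$,
\[
x=\frac{m_{1/2}}{m_0},\quad \epsilon=\frac{\mu}{m_0},\quad
u=\frac{m_{H_u}^2}{m_0^2},\quad d=\frac{m_{H_d}^2}{m_0^2},\quad b=-\frac{B}{m_0}.
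\]
The electroweak vacuum conditions are
\begin{equation}
\begin{aligned}
F_u&\equiv u+\delta_u+\epsilon^2-(b+\delta_b)\,\epsilon/T=0,\\
F_d&\equiv d+\delta_d+\epsilon^2-(b+\delta_b)\,\epsilon\,T=0 .
\end{aligned}
\label{vac}
\end{equation}
We compute $u,d,b$ from the one-loop renormalization group equations. The $\delta$'s stand for everything else: the $m_Z^2$ terms, thresholds, two-loop running and errors in the inputs. The correction to $B\mu$ carries a factor $\mu$ because of the Peccei--Quinn symmetry restored at $\mu=0$.

Let $g_X$ be the unified coupling at $M_X$, and use $\xi=(g_X^2/8\pi^2)\ln(M_X/Q')$ as the variable for running to a scale $Q'$. We stop at $Q=20$ TeV and take
\begin{equation}
\begin{gathered}
g_X^2=0.46,\qquad \xi_Q=0.155,\\
y_t\sin\beta=0.75,\qquad y_b\cos\beta=0.012,\qquad y_\tau\cos\beta=0.0104 .
\end{gathered}
\label{inputs}
\end{equation}
This gives $\alpha_{1,2,3}^{-1}(Q)=(55.2,\,31.6,\,14.6)$. These are rounded values of the measured couplings extrapolated to $Q$ (cf.\ Ref.~\cite{running}). Our main result is the following.

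\begin{theorem}
Let $-1\le\hat A\le0$ and $8\le\tan\beta\le20$. Let $\delta_u,\delta_d,\delta_b$ be any continuous functions of $(x,\epsilon)$ with
\begin{equation}
|\delta_u|\le0.07,\qquad |\delta_d|\le0.05,\qquad |\delta_b|\le0.05 .
\label{tol}
\end{equation}
With the boundary conditions (\ref{bc}) and the couplings (\ref{inputs}), the conditions (\ref{vac}) have a solution with
\[
0.35<x<1,\qquad 0<\epsilon<(1+x)/8 .
\]
At this solution $0<\mu<M_1<M_2<M_3$, and every squared sfermion soft mass exceeds $0.4\,m_0^2$.
\end{theorem}

Only mass ratios enter, so $\mu$ may be given the thermal higgsino value, which then fixes $m_0$.

\medskip

We first put the running in integral form. From now on soft terms are in units of $m_0$. For $f=t,b,\tau$, let $Y_f=y_f^2/g_X^2$, and let $\Sigma_f$ be the sum of the three squared soft masses at the Yukawa vertex $f$. Set $z_a=1/(1+r_a\xi)$ with $r_a=(33/5,1,-3)$, so that $M_a=xz_a$. The one-loop equations are \cite{primer}
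\begin{align*}
Y_f'&=Y_f\Big(\sum_a c_{fa}z_a-\sum_gC_{fg}Y_g\Big),\\
A_f'&=x\sum_ac_{fa}z_a^2-\sum_gC_{fg}Y_gA_g,\\
\Sigma_f'&=2x^2\sum_ac_{fa}z_a^3-\sum_gC_{fg}Y_g(\Sigma_g+A_g^2),
\end{align*}
where the rows of
\[
c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix},\qquad
C=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}
\]
refer to $t,b,\tau$. With $n_f=C_{ff}$, define
\begin{gather*}
h_f=\xi\sum_ac_{fa}z_a,\qquad k_f=\xi\sum_ac_{fa}z_a(1+z_a),\qquad E_f=\prod_az_a^{-c_{fa}/r_a},\\
I_f=n_f\int_0^\xi Y_fA_f,\qquad J_f=n_f\int_0^\xi Y_f(\Sigma_f+A_f^2).
\end{gather*}
Then $A_f=\alpha_f-I_f$ and $\Sigma_f=\sigma_f-J_f$, where
\begin{equation}
\alpha_f=\hat A+xh_f-\sum_{g\ne f}\frac{C_{fg}}{n_g}I_g,\qquad
\sigma_f=3+x^2k_f-\sum_{g\ne f}\frac{C_{fg}}{n_g}J_g .
\label{as}
\end{equation}
Differentiation gives $I_f'=n_fY_f(\alpha_f-I_f)$ and
$(J_f+I_f^2)'=n_fY_f(\sigma_f+\alpha_f^2-J_f-I_f^2)$. Hence
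\begin{equation}
I_f=\int_0^\xi w_f\,\alpha_f,\qquad J_f=\int_0^\xi w_f\,(\sigma_f+\alpha_f^2)-I_f^2 ,
\label{IJ}
\end{equation}
with the positive weight
\begin{equation}
\begin{aligned}
w_f(\xi')&=n_fY_f(\xi')\,e^{-n_f\int_{\xi'}^\xi Y_f}\\
&=n_fY_f(\xi)\,\frac{E_f(\xi')}{E_f(\xi)}\exp\Big(\sum_{g\ne f}C_{fg}\int_{\xi'}^\xi Y_g\Big).
\end{aligned}
\label{w}
\end{equation}
Its total mass is $\rho_f=1-\exp(-n_f\int_0^\xi Y_f)<1$. Integral solutions of this kind are standard \cite{analytic}. At $\xi=\xi_Q$,
\begin{equation}
\begin{aligned}
u&=1+h_Hx^2-\tfrac12J_t,\qquad d=1+h_Hx^2-\tfrac12J_b-\tfrac14J_\tau,\\
b&=1-\hat A-h_Bx+\tfrac12I_t+\tfrac12I_b+\tfrac14I_\tau ,
\end{aligned}
\label{udb}
\end{equation}
where
\begin{align*}
h_H&=\tfrac12\xi_Q\big[3z_2(1+z_2)+\tfrac35z_1(1+z_1)\big]=0.410,\\
h_B&=\xi_Q\big(3z_2+\tfrac35z_1\big)=0.449 .
\end{align*}
At the same scale $z_a=(0.494,\,0.866,\,1.869)$, $h_t=2.014$ and $k_t=5.284$. The stop masses are
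\begin{equation}
m_Q^2=1+2.596x^2-\tfrac16(J_t+J_b),\qquad m_U^2=1+2.278x^2-\tfrac13J_t .
\label{stops}
\end{equation}

A bar will denote the leading approximation, in which $Y_b=Y_\tau=0$. Then $\bar w\propto E_t$, $\bar\alpha=\hat A+xh_t$ and $\bar\sigma=3+x^2k_t$. The identities $(\xi E_t)'=E_t(1+h_t)$ and $(\xi E_th_t)'=E_t(k_t+h_t^2)$ reduce (\ref{IJ}) to
\begin{equation}
\bar I_t=\rho a,\qquad \bar J_t=\rho\,[\,3+\lambda x^2+(1-\rho)a^2\,],\qquad a=\hat A+\kappa x .
\label{closed}
\end{equation}
Here $1+\kappa=\xi_QE_t(\xi_Q)/\int_0^{\xi_Q}E_t$, $\lambda=(1+\kappa)h_t-\kappa^2$, and $\rho=\bar\rho_t=6Y_t\xi_Q/(1+\kappa)$. At five equally spaced points of $[0,\xi_Q]$, $E_t$ equals $1$, $1.4386$, $2.1141$, $3.2127$ and $5.1387$. Quadrature gives $\int E_t=2.413\,\xi_Q$, so
\[
\kappa=1.130,\qquad\lambda=3.013,\qquad\rho=0.534\,(1+T^{-2}).
\]
Therefore
\begin{equation}
\begin{aligned}
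\bar u&=1-\tfrac32\rho-\tfrac12\rho(1-\rho)a^2-(\tfrac12\rho\lambda-h_H)x^2,\qquad \bar d=1+h_Hx^2,\\
\bar b&=1-(1-\tfrac12\rho)\hat A-(h_B-\tfrac12\rho\kappa)\,x .
\end{aligned}
\label{LO}
\end{equation}

\medskip

\noindent\emph{Proof of the theorem.} We bound the bottom and tau effects, and then check the signs of $F_u$ and $F_d$ on the boundary of a quadrilateral. Put $\theta=(1+T^2)/401\le1$. On $8\le T\le20$ we have $0.534<\rho<0.543$ and $0.142<h_B-\frac12\rho\kappa<0.147$.

(i) \emph{Yukawa couplings.} Drop the last exponential in (\ref{w}). The three weights then have masses at most $\rho$, $0.059\,\theta$ and $0.059\,\theta$. For the bottom we used $E_b=E_tz_1^{2/33}$ and $z_1^{-2/33}\le1.044$. For the tau we used that $E_\tau$ increases. The dropped exponential lies between 1 and $\prod_{g\ne f}(1-\rho_g)^{-C_{fg}/n_g}$.

We claim that
\begin{equation}
\rho_t\le0.55,\qquad\rho_b\le0.07\,\theta,\qquad\rho_\tau\le0.07\,\theta .
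\label{rho}
\end{equation}
Integrate from $Q$ towards $M_X$. As long as (\ref{rho}) holds on the interval covered, the three masses are at most
\begin{gather*}
0.543\,(0.93)^{-1/6}<0.55,\qquad
0.059\,\theta\,(0.45)^{-1/6}(0.93)^{-1/4}<0.069\,\theta,\\
0.059\,\theta\,(0.93)^{-1/2}<0.062\,\theta .
\end{gather*}
These inequalities are strict, so by continuity (\ref{rho}) holds up to $M_X$. In particular there is no Landau pole, and
\begin{equation}
\bar w\le w_t\le(1+0.013\,\theta)\,\bar w .
\label{wt}
\end{equation}

(ii) \emph{Soft terms.} Let $0\le x\le1$ and $K=\max(1,2.02x)$, so that $K\le1+1.02x$. Since $0\le h_f\le h_t$, we have $|\hat A+xh_f|\le K$. By (\ref{rho}), $\sum_{g\ne f}C_{fg}\rho_g/n_g<0.11$ for each $f$. Equations (\ref{as}) and (\ref{IJ}) then give $|\alpha_f|\le1.13K$, and in turn
\begin{equation}
\begin{gathered}
|\alpha_t-\bar\alpha|\le0.0132\,\theta K,\qquad |I_t-\rho a|\le0.015\,\theta K,\\
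|b-\bar b|\le0.067\,\theta K .
\end{gathered}
\label{Abounds}
\end{equation}

The Cauchy--Schwarz inequality gives $I_f^2\le\int w_f\alpha_f^2$. As long as all $\sigma_f$ are positive, it follows that $J_f\ge0$ and $\sigma_f\le3+k_t$, and hence
\begin{equation}
0\le J_f\le\rho_f\,[\,3+5.284+(1.13\times2.02)^2\,]\le13.5\,\rho_f .
\label{Jb}
\end{equation}
But then $\sigma_f\ge3-0.11\times13.5>1.5$. So no $\sigma_f$ can reach zero, and (\ref{Jb}) holds throughout. In particular $0.29<d\le\bar d$.

(iii) \emph{The edges $\epsilon=0$ and $\epsilon=(1+x)/8$.} On the first, $F_d>0.24$. For the second, (\ref{LO}) and (\ref{Abounds}) give
\[
T(b+\delta_b)\ge T\,[\,0.95-0.147x-0.067\,\theta\,(1+1.02x)\,]\ge8\,(0.939-0.16x).
\]
The middle expression is concave in $T$, so the last step need only be checked at $T=8$ and $20$. It follows that $b+\delta_b>0$, and that on this edge
\[
F_d\le1.05+0.41x^2+\frac{(1+x)^2}{64}-(1+x)(0.939-0.16x).
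\]
The right side is convex in $x$. It is below $-0.06$ at $x=0.35$ and below $-0.03$ at $x=1$. Thus $F_d<0$.

(iv) \emph{The edge $x=0.35$.} Here $K=1$ and $|a|\le0.605$. We have $\sigma_t\le\bar\sigma$ and $\alpha_t^2\le\bar\alpha^2+0.027\,\theta$. Also $\int\bar w(\bar\sigma+\bar\alpha^2)=\rho(3+\lambda x^2+a^2)<2.03$. Using (\ref{IJ}), (\ref{wt}) and (\ref{Abounds}),
\[
J_t-\bar J_t\le(0.013\times2.03+0.55\times0.027+2\times0.329\times0.015)\,\theta<0.052\,\theta .
\]
Since $\rho(1-\rho)\le1/4$, Eq.~(\ref{LO}) gives $\bar u\ge0.104-0.90/T^2$. Moreover $b+\delta_b\le1.81$, so
\[
\epsilon^2-(b+\delta_b)\epsilon/T\ge-(b+\delta_b)^2/4T^2\ge-0.82/T^2 .
\]
Altogether,
\[
F_u\ge0.104-1.72/T^2-0.026\,\theta+\delta_u .
\]
The first three terms form a concave function of $T$, which exceeds $0.072$ at both $T=8$ and $T=20$. Thus $F_u>0$.

(v) \emph{The edge $x=1$.} Let $V_w(\alpha)=\min_s\int w\,(\alpha-s)^2$. Because $\rho_t<1$ and $w_t\ge\bar w$, Eq.~(\ref{IJ}) gives
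\[
J_t\ge\int w_t\sigma_t+V_{\bar w}(\alpha_t).
\]
By (\ref{Jb}), the first term is at least $\int\bar w\bar\sigma-0.55\times0.07\times13.5/6$. The range of $\bar\alpha$ has half-width below $1.01$, and $|\alpha_t-\bar\alpha|\le0.0267$. So the second term is at least $V_{\bar w}(\bar\alpha)-2\rho\times1.01\times0.0267$. Since $\int\bar w\bar\sigma+V_{\bar w}(\bar\alpha)=\rho(3+\lambda)$, we obtain
\[
J_t\ge0.534\times6.013-0.116,\qquad u<-0.137 .
\]
On this edge $\epsilon\le1/4$, so $F_u<-0.137+0.07+0.0625<0$.

(vi) \emph{Conclusion.} Write $\epsilon=s(1+x)/8$. On the rectangle $0.35\le x\le1$, $0\le s\le1$, the continuous function $F_u$ has opposite signs on one pair of opposite sides, and $F_d$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem \cite{pm}, two such functions have a common zero. It is interior because the signs are strict.

For $x>0.35$ we have $(1+x)/8<0.49x<M_1$, so $\mu<M_1$. Finally, $F_u=0$ gives $u\ge-0.07-1/16$, and hence $J_t\le2.27+0.82x^2$. By (\ref{stops}) and (\ref{Jb}), $m_Q^2$ and $m_U^2$ exceed $0.4$. Every other squared sfermion soft mass is at least $1-\frac12\max(J_b,J_\tau)>0.5$. \hfill$\square$

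\medskip

The allowance (\ref{tol}) is a hypothesis, since we have not calculated the higher orders. Its size is realistic when the stop masses are near $Q$, as they are at the points considered below. The stop threshold contributes about $-3y_t^2(m_Q^2+m_U^2)/16\pi^2\simeq-0.03$ to $\delta_u$. A 1\% change in $y_t$ moves $u$ by about $0.02$. The loop corrections to $d$ and $b$ are of order $0.01$--$0.02$.

A full numerical calculation provides a check. For $A_0=0$ and $\tan\beta=40$, Ref.~\cite{survives} finds the CMSSM focus-point strip at $(m_{1/2},m_0)\simeq(9,17)$ TeV. Equation (\ref{LO}) reproduces this point with $\delta_u\simeq-0.045$, a figure that includes the bottom and tau effects.

It is now easy to see how the region can be missed. The condition $F_d=0$ reads
\begin{equation}
\mu\tan\beta\simeq m_0\,(d+\epsilon^2)/b .
\label{sum}
\end{equation}
If $\mu$ hardly depends on $\tan\beta$, then $|B|\sim m_0$ forces a small $\tan\beta$. Near the focus point, however, $\mu$ can fall faster than $1/\tan\beta$, and (\ref{sum}) is then met a second time.

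For an explicit example take $\hat A=-1$ and $x=0.662$, in the leading approximation with the $\delta$'s set to zero. Eliminating $\epsilon$ from (\ref{vac}) gives
\[
P(T)\equiv\bar b^2(T^2-1)(\bar d-T^2\bar u)-T^2(\bar d-\bar u)^2=0 .
\]
One root is $T\simeq10$, with $\epsilon=0.072$. But $P(1.3)=-1.7$ and $P(2)=+9.3$, with $\rho<1$ in between. The same $m_0$, $m_{1/2}$ and $A_0$ therefore admit another vacuum with $1.3<\tan\beta<2$. Multiple roots were first found in Ref.~\cite{dn}. In the scans of Refs.~\cite{eoss,vcmssm} they were reported only for $m_t<153$ GeV. Here they occur for the measured top mass, because a heavy spectrum brings $\rho$ well below $2/3$.

The same approximation limits how far the region can extend. A solution with $|\mu|\le M_1$ and $x\ge0$ has $\bar u+z_1^2x^2>0$, that is,
\[
\tfrac12\rho(1-\rho)a^2+(\tfrac12\rho\lambda-h_H-z_1^2)\,x^2<1-\tfrac32\rho .
\]
For $\rho\ge0.534$ this requires $a<1.265$ and $-1.82<\hat A<1.27$. It follows that $\bar b=1-(1-\frac12\rho)a+(\kappa-h_B)x>0$, so $\mu$ must be positive.

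\medskip

We now apply the phenomenological constraints. Unlike the theorem, this part consists of leading-order estimates. We assume standard freeze-out, for which a nearly pure higgsino has the observed relic density at $\mu\simeq1.1$ TeV \cite{survives,curtain}. For given $\hat A$ and $T$, the conditions (\ref{vac}) with $\delta_d=\delta_b=0$ become
\[
\bar u+\delta_u=\bar d/T^2-\epsilon^2(1-T^{-2}),\qquad \epsilon=(\bar d+\epsilon^2)/(\bar b\,T).
\]
The first is a quadratic equation for $x$, and we take its larger root. The stop scale $M_S=\sqrt{m_Qm_U}$ follows from (\ref{stops}). The mixing parameter is $\hat X=(A_t-\epsilon/T)/M_S$, with $A_t=(1-\rho)\hat A+(h_t-\rho\kappa)x$.

The Higgs quartic coupling at $M_S$ is \cite{bgss}
\[
\lambda_h=\tfrac18(g^2+g'^2)\cos^22\beta+\frac{3y_t^4\sin^4\beta}{16\pi^2}\Big(\hat X^2-\frac{\hat X^4}{12}\Big)+\dots
\]
Near 20 TeV the two coefficients are $0.066$ and $0.0062$. One-loop Standard Model running gives $\partial m_h/\partial\lambda_h\simeq370$ GeV, and it lowers $\lambda_h$ relative to the gauge term by $0.0087$ per unit of $\ln M_S$. Linearizing,
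\begin{equation}
\frac{m_h}{\rm GeV}\simeq125.2+3.2\ln\frac{M_S}{10.4\ {\rm TeV}}-24\sin^22\beta+2.3\Big(\hat X^2-\frac{\hat X^4}{12}\Big).
\label{mh}
\end{equation}
We fixed the constant from the FeynHiggs results on the $A_0=0$ focus-point strip of Ref.~\cite{survives}. There $m_h$ reaches $126.75$ GeV at $m_{1/2}\simeq6.6$ TeV for $\tan\beta=20$. As a check, at $\tan\beta=5$ and $m_{1/2}=9$ TeV, Eq.~(\ref{mh}) gives $124.5$ GeV, where that reference has about $124.75$ GeV. Following it, we allow a theoretical uncertainty of $1.5$ GeV around the measured $125.2$ GeV.

For spin-independent scattering, the tree-level Higgs coupling of the higgsino \cite{curtain} gives
\[
\sigma_{\rm SI}=\frac{f_N^2m_N^4m_Z^4}{\pi v^4m_h^4}\,(1+\sin2\beta)^2
\left(\frac{\sin^2\theta_W}{M_1-\mu}+\frac{\cos^2\theta_W}{M_2-\mu}\right)^2 .
\]
We take $v=246$ GeV and $f_N=0.29$. The LZ limit at 1.1 TeV is about $3.3\times10^{-47}\,{\rm cm}^2$ \cite{lz,curtain}, which requires $m_{1/2}\gtrsim8$--$9$ TeV.

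\begin{table}[t]
\centering
\begin{tabular}{ccc|ccccccc}
$\hat A$&$\tan\beta$&$\delta_u$&$x$&$m_0$&$m_{1/2}$&$M_S$&$\hat X$&$m_h$&$\sigma_{\rm SI}$\\ \hline
$-1$&9&0&0.653&13.7&9.0&16.4&0.37&125.8&3.2\\
$-1$&10&0&0.662&15.2&10.0&18.3&0.38&126.4&2.3\\
$-1$&10&$-0.045$&0.549&16.1&8.8&17.5&0.28&126.1&3.1\\
$-0.5$&11&0&0.672&12.9&8.7&15.7&0.58&126.5&3.2\\
$0$&16&0&0.596&14.0&8.3&15.7&0.74&127.4&3.2
\end{tabular}
\caption{\it Leading-order mSUGRA solutions with $\mu=1.1$ TeV. Superpartner masses are in TeV, $m_h$ is in GeV, and $\sigma_{\rm SI}$ is in $10^{-47}\,{\rm cm}^2$.}
\label{tab}
\end{table}

Table~\ref{tab} shows representative solutions. The omitted bottom and tau couplings lower $d$, and would raise the masses by roughly 4\% at $\tan\beta=10$. In every row the gluino and the sfermions are heavier than 10 TeV, so collider searches and $b\to s\gamma$ impose no constraint.

At fixed $\hat A$, the mass scale grows with $\tan\beta$ according to (\ref{sum}). The LZ limit therefore bounds $\tan\beta$ from below, and $m_h$ bounds it from above. For $\hat A=0$ the two bounds conflict, as the last row shows. Negative $\hat A$ helps in two ways. It increases $b$, so that the required mass scale is reached at smaller $\tan\beta$, and it reduces the stop mixing. Both effects lower $m_h$. The point $\hat A=-1$, $\tan\beta=10$ satisfies all the constraints, with or without the shift in $\delta_u$ inferred above.

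Within the range covered by the theorem, we estimate the allowed region to be
\[
-1\le\hat A\lesssim-0.5,\qquad 9\lesssim\tan\beta\lesssim12,\qquad
m_{3/2}\simeq13\text{--}18\ {\rm TeV},\qquad\mu>0 .
\]
Its edges depend on the uncertainty assigned to $m_h$. The leading-order solutions continue to the negative Polonyi value $\hat A=\sqrt3-3$ of Ref.~\cite{spanos}, but there a shift $\delta_u\simeq-0.045$ is enough to put their existence in doubt.

In summary, the relation $B_0=A_0-m_0$ is compatible with the focus-point region. At one loop, and for any corrections obeying (\ref{tol}), every point of the rectangle $-1\le\hat A\le0$, $8\le\tan\beta\le20$ is realized with a higgsino as the lightest superpartner. Our estimates indicate that part of this rectangle also fits the relic density, the Higgs mass and the LZ limit. There the tree-level cross section is $(2$--$3)\times10^{-47}\,{\rm cm}^2$, so a modest improvement in direct detection will test it.

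\end{document}
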